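# The Exact Approximation Threshold for Efficient Hylland–Zeckhauser Equilibria with Concave Utilities

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Hylland–Zeckhauser (HZ) mechanism owes its Pareto efficiency to one condition: every buyer pays as little as possible for the utility she receives. For separable concave utilities, we determine how well an equilibrium can be approximated in polynomial time when this condition is kept.

In an *efficient $(B,C)$-equilibrium*, the market clears exactly and the condition holds. Each buyer spends at most $B$ and obtains at least a $1/C$ fraction of the best utility available with budget one. Nash bargaining finds such an equilibrium whenever $B(C-1)>1$. Assuming the PCP-for-PPAD conjecture, a proof of which has been announced, we show that the problem is PPAD-hard whenever $B(C-1)<1$.

Thus the factor two of Nash bargaining is optimal, and no constant inequality of incomes makes exact equilibria tractable. Both conclusions extend to Fisher markets with piecewise-linear concave utilities. The proof builds an amplifier from buyers who are free to absorb any small signal. It can fail only at prices that already reveal a solution of the source problem.

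## 1 Introduction

The HZ mechanism [HZ79] assigns $N$ goods to $N$ buyers by lottery, without real money. Each buyer spends one unit of artificial currency on probability shares that add up to one, and prices clear the market. If buyers also avoid unnecessary spending, the lottery is envy-free and Pareto efficient.

Such prices are hard to find. Exact equilibria are FIXP-complete [VY25, LTY26], and inverse-polynomial approximations are PPAD-complete [CCPY22]. Panageas, Shein, Taherijam, and Vazirani [PSTV26] located the boundary of tractability. It lies between two and three utility values and, for separable concave utilities, between two and three marginal slopes. Under PCP for PPAD, hardness persists at an unspecified constant error [BLXZ26, PSTV26]. Both [PSTV26] and [LTY26] then ask for the best error achievable in polynomial time.

We answer this question in the concave model, for approximate equilibria that retain the minimum-expenditure condition. The standard algorithm here is Nash bargaining, which loses a factor of two in utility [TV25, GTV25]. We prove that it is optimal along the entire trade-off between budget error and utility error.

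### 1.1 Our results

**The threshold.** Let $V_i(p)$ be the best utility that buyer $i$ can afford with budget one. In an efficient $(B,C)$-equilibrium she spends at most $B$, obtains at least $V_i(p)/C$, and cannot obtain the same utility more cheaply (Definition 2.1). The case $B=C=1$ is an HZ equilibrium with minimum-expenditure tie-breaking.

**Theorem 1.1.** *Assume PCP for PPAD. For all fixed rationals $B,C\ge1$ with $B(C-1)<1$, computing an efficient $(B,C)$-equilibrium of an HZ market with separable concave utilities is PPAD-hard. This holds even if every buyer values a constant number of goods, each by a capped linear function, and uses at most four marginal slopes, counting zero.*

**Theorem 1.2.** *For all fixed rationals $B,C\ge1$ with $B(C-1)>1$, an efficient $(B,C)$-equilibrium with a Pareto efficient allocation can be computed in polynomial time.*

Theorem 1.2 is the known guarantee of Nash bargaining, rescaled and made exact. The new result is Theorem 1.1. Three points on the threshold curve deserve mention.

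**Corollary 1.3.** *Assume PCP for PPAD and $\mathrm{PPAD}\not\subseteq\mathrm P$. The following hold for efficient equilibria.*

1. *If budgets are respected, the infimum of the utility factors achievable in polynomial time is exactly $2$.*
2. *If no utility may be lost, no constant bound on spending is achievable.*
3. *If buyers may spend $1+\varepsilon$ and must obtain $(1-\varepsilon)V_i(p)$, the threshold is exactly $\varepsilon=\sqrt2-1$.*

**Fisher markets.** The proof also applies when bundles need not have total quantity one.

**Theorem 1.4.** *Assume PCP for PPAD.*

1. *For Fisher markets with unit budgets and piecewise-linear concave utilities, not necessarily separable, efficient $(B,C)$-equilibria are computable in polynomial time if $B(C-1)>1$ and PPAD-hard to compute if $B(C-1)<1$.*
2. *Fix any $B\ge1$. Given a Fisher market with separable capped linear utilities, it is PPAD-hard to find budgets in $[1,B]$ together with an exact equilibrium for those budgets.*

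| Market and guarantee | Complexity | Reference |
|---|---|---|
| Concave HZ, two slopes, exact | Strongly polynomial | [PSTV26] |
| Concave HZ, $B(C-1)>1$ | Polynomial | Theorem 1.2 |
| Concave HZ, four slopes, $B(C-1)<1$ | PPAD-hard under PCP for PPAD | Theorem 1.1 |
| Separable Fisher, exact, any budgets in $[1,B]$ | PPAD-hard under PCP for PPAD | Theorem 1.4 |

**Scope.** OpenAI has announced a proof of PCP for PPAD [OpenAI26]; we keep it as a hypothesis. Our reduction needs both concavity and the minimum-expenditure condition. It does not determine the additive threshold for linear utilities, which is the form in which [PSTV26, LTY26] pose the question.

### 1.2 Technical overview

**Where the threshold comes from.** Consider a buyer who wants a necessity of total utility one. She can spend any remaining money on *gold*, at price $P$ per unit of utility.

If the necessity is free, her benchmark is $1+1/P$, so she must buy gold when $1+1/P>C$. If the necessity costs between $B$ and $P$, minimum expenditure makes her buy it first, and she cannot reach the gold. Some $P$ permits both behaviors exactly when $B<1/(C-1)$.

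**The obstacle.** A reduction needs amplification: a small extra demand for the necessity should stop a large population from buying gold. But once the price is high, the tolerance lets a few buyers give up part of the necessity, which cancels the small demand.

We therefore split the necessity into $L$ *rungs* and raise their prices in order. Later rungs stay slightly cheaper, so a buyer never gives up the rung currently being raised (Lemma 3.4). She may give up earlier ones. Holding those prices up costs demand proportional to the number of buyers who have climbed past them, which can exceed the population's response.

**Selectors.** We recover this cost computationally. Take many populations that share the current rung. A *selector* reads their responses and orders only a fraction $f$ of them to climb further. Suppose that every population so ordered responds. Then either at least half of *all* populations respond, or the prices contain a solution of the source instance (Lemma 4.3). We pay for a fraction $f$, which can be any positive constant, and collect a response from one half.

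**Modules.** We nest one selector for each rung. A selector consumes part of the response it reads, by a factor that depends on $f$. The path carrying the main response bypasses the selectors and loses a factor independent of every $f$. The fractions can therefore be chosen from the outside in, and the outermost module has arbitrarily large gain.

### 1.3 Related work

Hosseini and Vazirani [HV22] proposed Nash bargaining for matching markets. Tröbst and Vazirani [TV25] showed that it is envy-free within a factor of two. Garg, Tao, and Végh [GTV25] showed that maximum Nash welfare with its dual prices is an equilibrium with utility factor two, for all concave utilities. Theorem 1.4 shows that their factor is optimal among minimum-expenditure solutions.

Without the minimum-expenditure condition, Liu, Tao, and Yan [LTY26] achieve additive error about $0.0756$ for linear HZ markets. Deligkas, Fearnley, Hollender, and Melissourgos [DFHM26] prove hardness for Fisher markets at an unspecified constant utility error, under PCP for PPAD. Explicit constants are known for a different relaxation, approximate clearing [DFHM24b, Str26]. Unequal budgets also appear in the approximate equilibria of Budish [Bud11], which concern indivisible goods.

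Several ingredients are borrowed.

- Reference goods and inverters driven by leftover budget come from the reductions in [CT09, DFHM24b]; anchor buyers also appear in [PSTV26].
- We recall from [DFHM24b] the use of one circuit copy for each range of the reference price.
- Reading a value against many shifted thresholds goes back to [DGP09] and underlies Pure-Circuit [DFHM24a].
- Our selectors use direct-product encoding, as in [IJKW10]. Their nested case analysis is in the spirit of bounded-query arguments [ABG03].

**Organization and notation.** Section 2 gives definitions. Section 3 builds logic gates from buyers, and Section 4 builds selectors from gates. Section 5 proves hardness, and Section 6 gives the algorithm. Appendix A shows that the hard instances have short rational solutions. Throughout, $n$ is the number of nodes of the source instance, and "constant" means independent of $n$.

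## 2 Preliminaries

### 2.1 The source problem: Pure-Circuit

A Pure-Circuit instance [DFHM24a] has $n$ nodes, taking values in $\{0,1,\bot\}$, and two kinds of gates.

- A NAND gate has inputs $u,v$ and output $w$. It requires $w=0$ if $u=v=1$, and $w=1$ if $u=0$ or $v=0$.
- A PURIFY gate has input $u$ and outputs $v,w$. It requires that at least one output be Boolean, and that $v=w=u$ if $u$ is Boolean.

Each node is the output of exactly one gate, so there are at least $n/2$ gates. We use the conjecture of [BPR16] in the equivalent form given in [DFHM26].

**PCP for PPAD.** *There is a rational $\delta\in(0,1)$ such that it is PPAD-hard to satisfy all but a $\delta$ fraction of the gates, even when every node is an input of exactly one gate.*

### 2.2 Efficient approximate equilibria

An HZ market has $N$ buyers and $N$ goods of unit supply. Buyer $i$ has utility $U_i(x_i)=\sum_jf_{ij}(x_{ij})$. Each $f_{ij}$ is nondecreasing, concave, and piecewise linear with rational data, and $f_{ij}(0)=0$.

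A function $a\min\{t,\tau\}$ is *capped linear*, with *slope* $a$ and *cap* $\tau$. We take $\tau=\infty$ for a linear function and $\tau=0$ for an unvalued good. A *unit bundle* has total quantity one. We write $V_i(p)$ for the largest utility of a unit bundle costing at most one.

**Definition 2.1.** An *efficient $(B,C)$-equilibrium* consists of a doubly stochastic allocation $x$ and prices $p\ge0$ with $\min_jp_j=0$ such that, for every buyer $i$:

- **(E1)** $p\cdot x_i\le B$;
- **(E2)** $C\,U_i(x_i)\ge V_i(p)$;
- **(E3)** no unit bundle with utility at least $U_i(x_i)$ costs less than $x_i$.

In a Fisher market, bundles are arbitrary nonnegative vectors and prices are not normalized. No good may be over-allocated, and goods of positive price must be sold out. Conditions (E1)–(E3) are otherwise unchanged. Nonseparable utilities are given as minima of nondecreasing affine functions, with $U_i(0)=0$.

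### 2.3 Useful bundles and optimal demand

For a buyer with capped linear utilities, a *useful bundle* is a vector $y$ with $0\le y_j\le\tau_j$ and $\sum_jy_j\le1$.

**Lemma 2.2.** *Consider an efficient $(B,C)$-equilibrium of an HZ market with capped linear utilities. Truncate every bundle at its caps. The resulting bundles satisfy (E1)–(E3) with useful bundles in place of unit bundles. They over-allocate no good and exhaust every good of positive price.*

*Proof.* A zero-price good completes any useful bundle to a unit bundle, at no cost and with no loss of utility. Truncation preserves utility, so by (E3) it cannot lower the cost. Hence it removes only goods of price zero. All claims follow. ∎

**Lemma 2.3.** *If a useful bundle $y$ satisfies (E3), there are $\alpha,q\ge0$ such that*
$$\alpha a_j>p_j+q\ \Rightarrow\ y_j=\tau_j,\qquad \alpha a_j<p_j+q\ \Rightarrow\ y_j=0,\qquad \textstyle\sum_jy_j<1\ \Rightarrow\ q=0 .$$
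*In particular, $\alpha a_j=p_j+q$ whenever $0<y_j<\tau_j$.*

*Proof.* The bundle minimizes $p\cdot y'$ over useful bundles with $a\cdot y'\ge a\cdot y$. Take the multipliers of the utility and quantity constraints of this linear program. ∎

## 3 The market construction

Write $B_0$ for the spending bound in Theorem 1.1, so that $B_0(C-1)<1$. Fix an even integer $m\ge4/\delta$. Choose rationals $B>B_0$, $\kappa\in(0,1)$, and $r>1$, close enough to $B_0$, $0$, and $1$ that $\mu>0$ below:
$$\rho=r^m,\qquad H=(1+2\kappa)\rho B,\qquad \mu=\frac1C\left(\frac{1-\kappa}{H}-(C-1)\right),\qquad L=\lceil1/\mu\rceil. \tag{1}$$
This is the only place where we use $B_0(C-1)<1$.

### 3.1 Goods with price bands

We first work in a model in which the price of each good is confined to an interval.

**Definition 3.1.** In a *banded market*, the supply of good $j$ is divided into $Q_j$ units, called its *stock*. The good has a *band* $[\ell_j,h_j]$, with *floor* $\ell_j>0$ and *ceiling* $h_j\ge\ell_j$, and a *level* $s_j\in(0,Q_j)$.

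Buyers have capped linear utilities. Prices, slopes, and caps are measured in these units, so the quantity limit is $\sum_jy_j/Q_j\le1$. The *reach* of buyer $i$ on good $j$ is $\min\{\tau_{ij},B/\ell_j\}$. The total reach on $j$ must be less than $Q_j$.

A *state* consists of prices within the bands and useful bundles satisfying (E1)–(E3) for $(B,C)$, such that the total demand $D_j$ obeys
$$D_j>s_j\ \Rightarrow\ p_j=h_j,\qquad D_j<s_j\ \Rightarrow\ p_j=\ell_j .$$

**Lemma 3.2.** *From a banded market in which all $Q_jh_j$ are polynomially bounded, one can construct in polynomial time an HZ market whose efficient $(B_0,C)$-equilibria yield states in polynomial time.*

*Proof.* Change units so that all stocks are one. Let $\lambda_k=(B/B_0)^k/(2B_0)$ for $k=0,1,\dots$, stopping at the first term that is at least $C$. For each such $\lambda$, make a copy of the goods and buyers. Add one reference good, numbered $0$.

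For each good $j$ in copy $\lambda$, add *holders* with utility
$$Zy_0+\lambda\theta\min\{y_j,\tau\},\qquad \tau\le\tfrac14,\quad \lambda\theta\tau<\frac1{2B_0C}.$$
The *ceiling holders* have $\theta=h_j$ and total cap $1-s_j$. The *floor holders* have $\theta=\ell_j$ and total cap $1$. Here $Z\ge4B_0C$ is an integer at least as large as the number of holders. Add $Z$ *anchors* with utility $y_0$. Buyers now outnumber goods, and we add worthless goods to make the numbers equal.

Take an equilibrium and apply Lemma 2.2. At most $2Z$ buyers value good $0$, so $p_0\le2ZB_0$. Each anchor receives at least $\min\{1,1/p_0\}/C$ of it, so $p_0\ge Z/C$. Thus $\pi=p_0/Z$ lies in $[1/C,2B_0]$, and some copy has $B_0/B\le\lambda\pi\le1$.

In that copy put $\hat p=p/(\lambda\pi)$. Its buyers satisfy (E1)–(E3) for $(B,C)$ at prices $\hat p$.

A holder has benchmark at least $1/\pi>C\lambda\theta\tau$, so she buys good $0$. She buys at most $1/4$ of it, so Lemma 2.3 gives $q=0$ and $\alpha=\pi$. She therefore fills her cap if $\hat p_j<\theta$ and takes none of $j$ if $\hat p_j>\theta$. Four consequences follow.

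- If $\hat p_j<\ell_j$, holders take $2-s_j>1$ units, which is impossible.
- If $\hat p_j>h_j$, holders take nothing and the other buyers cannot exhaust $j$, which is also impossible.
- If $\hat p_j<h_j$, ceiling holders take $1-s_j$, so $D_j\le s_j$.
- If $\hat p_j>\ell_j$, floor holders take nothing, so $D_j\ge s_j$.

Hence the copy is in a state. ∎

Call a good *ample* if its stock exceeds its level and exceeds $L+2$ times the total reach on it. Goods are ample unless stated otherwise. A buyer who values at most $L+1$ goods, all ample, never meets her quantity limit. For her, Lemma 2.3 holds with $q=0$ in any units.

### 3.2 Relays

A relay converts a small change in one price into a fixed demand for another good.

**Lemma 3.3.** *Let $u$ be an ample good, let $v$ be another good of stock at least one, and let $P,d>0$. There is a collection of buyers and private goods, called a relay, with the following behavior in every state. Its buyers hold at most $d$ units of $v$. They hold exactly $d$ if $p_u\ge rP$ (the on case), and none if $p_u\le P$ (the off case). Its size depends only on $P$, $d$, the two bands, and the fixed parameters.*

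*Proof.* Fix $u$ and $P$. Call $\xi>1$ *attainable* if the lemma holds for all $d$ and all $v$ with $h_v/\ell_v<\xi$.

*Switches.* A switch has utility $y_u+\sigma\min\{y_v,\tau\}$, where $\tau\le1/4$ and $C\sigma\tau<1/h_u$. Her benchmark is at least $1/h_u$, so she buys $u$. Her quantity limit is slack, so $\alpha=p_u$. She takes $\tau$ units of $v$ if $p_v<\sigma p_u$ and none if $p_v>\sigma p_u$.

If $h_v/\ell_v<r$, choose $\sigma$ with $\sigma P<\ell_v$ and $\sigma rP>h_v$, and use switches whose caps sum to $d$. Thus $r$ is attainable.

*Widening the band.* Fix any $R>r$, and put
$$c=\frac1{4RC},\qquad g(\xi)=\frac{8B\xi-c}{8B-c}.$$
We show that $g(\xi)$ is attainable whenever $\xi\le R$ is. The iterates of $g$ starting at $r$ tend to infinity, so this makes $R$ attainable and proves the lemma.

Let $h_v/\ell_v<g(\xi)$. Choose $\xi_1\in(1,\xi)$ and $\xi_2$ with $h_v/\ell_v<\xi_2<g(\xi_1)$. Create a private good $v'$ with band $[1,\xi_2]$, and drive $v$ by switches that read $v'$. Let $W$ be their total reach on $v'$, and give $v'$ level $W+\frac12$. It suffices to demand $W+1$ units of $v'$ in the on case and none in the off case.

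Give $v'$ a constant stock $Q$ so large that it is ample and $(Q\xi_2-c)/(Q-c)<g(\xi_1)$. Then some $\lambda>0$ satisfies
$$c+\lambda(8B-c)<Q,\qquad c+\lambda(8B\xi_1-c)>Q\xi_2. \tag{2}$$

*Lifts.* The demand for $v'$ comes from buyers called lifts. Each lift has three private goods of stock one. The good $e$ has band $[8B,8B\xi_1]$ and level $1/4$. The goods $o_1,o_2$ have band $[c,c]$ and level $1/2$.

Since $\xi$ is attainable, we can drive $e$ by a relay with $d=1/2$. The lift holds at most $1/8$ of $e$. So $e$ is at its ceiling in the on case and at its floor in the off case.

The lift has utility
$$y_e+a\min\{y_{o_1},\tfrac23\}+a\min\{y_{o_2},\tfrac23\}+A\min\{y_{v'}/Q,\tau\},$$
where $a=1/(16BRC)$, $A=a+\lambda(1-a)$, $\tau\le1/4$, and $CA\tau<1/(16BR)$. Her benchmark is at least $1/(8BR)>C(a+A\tau)$, so she buys $e$.

Apply Lemma 2.3, measuring $v'$ in fractions of its stock. It gives $\alpha=p_e+q\ge8B$, and hence $\alpha a>c$. If $q=0$, she fills both $o_1$ and $o_2$, which exceeds her quantity limit. So $q>0$ and her total quantity is one.

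She then holds some of one $o_i$ and less than the cap of one $o_i$. This forces $\alpha a=c+q$, and so $\alpha=(p_e-c)/(1-a)$. Her demand for $v'$ is therefore decided by comparing $Qp_{v'}$ with
$$\alpha A-q=c+\lambda(p_e-c).$$
By (2), she fills her cap in the on case and takes none in the off case. Use lifts whose caps $Q\tau$ sum to $W+1$. ∎

### 3.3 Ladder buyers

A *signal* is a good with band $[1,\rho]$. Its *value* is $\log_\rho p\in[0,1]$. A *rung of index $k$*, for $1\le k\le L$, is a good with floor $\kappa/L$ and ceiling
$$h_k=\Bigl(1+\kappa\bigl(2-\tfrac kL\bigr)\Bigr)\frac BL .$$
Thus $(1+2\kappa)B/L>h_1>\dots>h_L=(1+\kappa)B/L$.

A *ladder buyer* values one rung of each index and one signal, her *gold*. Her utility is
$$\sum_{k=1}^L\min\{y_k,1\}+a\,y_{\rm gold},\qquad a=\frac{L}{(1+2\kappa)B}.$$

**Lemma 3.4.** *In every state, a ladder buyer behaves as follows.*

1. *If all her rungs are at their floors, she holds at least $\mu$ units of gold.*
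2. *If all her rungs are at their ceilings, she holds no gold.*
3. *If the rungs before $k$ are at their ceilings and those after $k$ are at their floors, she fills rung $k$, whatever its price.*

*Proof.* Suppose the rungs after $k$ are at their floors, where $0\le k\le L$. They cost at most $\kappa$ in total, and each remaining unit of money buys at least $a/\rho=L/H$ utility in gold. By (1), her benchmark satisfies
$$V\ge L-k+\frac{(1-\kappa)L}{H}=L-k+L(C-1)+CL\mu\ge C(L-k+L\mu).$$
So (E2) gives her utility at least $L-k+L\mu$.

(1) Take $k=0$. Gold must supply utility at least $L\mu$, which requires $L\mu/a\ge\mu$ units.

(2) If she holds gold, then $\alpha\ge1/a>h_1$. She then fills every rung, at cost at least $(1+\kappa)B$, contrary to (E1).

(3) If rung $k$ is not filled, then $\alpha\le h_k$. She then holds no gold and no earlier rung. Her utility is less than $L-k+1\le L-k+L\mu$, a contradiction. ∎

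### 3.4 Gates

A *value window* is an interval $[z^-,z^+]\subseteq[0,1]$ whose endpoints are distinct multiples of $1/m$. By Lemma 3.3, a relay can read a signal through any such window. It demands one unit of a given signal or rung if the value is at least $z^+$, and none if the value is at most $z^-$. From now on all relays are of this kind, with window $[0,1]$ unless another is specified.

The *load* of a signal is the total reach on it of the relays that read it. There are finitely many types of relay, so each adds $O(1)$ load. We use two kinds of gates, whose inputs and outputs are signals.

- A **NOT gate** outputs $1$ on input $0$, and $0$ on input $1$.
- A **counting gate** has $F$ inputs, possibly repeated, a value window $[z^-,z^+]$, and a *count window* $[\theta^-,\theta^+]$ with $0\le\theta^-<\theta^+\le1$. It outputs $1$ if at least $\theta^+F$ inputs are at least $z^+$. It outputs $0$ if at most $\theta^-F$ inputs exceed $z^-$.

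Outputs are unrestricted in all other cases. A *comparator* is a counting gate with one input and count window $[0,1]$. AND and OR have value window $[0,1]$ and count windows $[1-1/F,1]$ and $[0,1/F]$, respectively.

**Lemma 3.5.** *Consider a gate with $F$ inputs whose output must carry load at most $W$, where $W\ge F$. It can be built from $O(W)$ buyers and goods, adding load $O(W/F)$ to each input occurrence. The implied constants depend only on $\theta^+-\theta^-$ and the fixed parameters.*

*Proof.* For a counting gate, connect each input to the output by
$$d=\left\lceil\frac{W+1}{(\theta^+-\theta^-)F}\right\rceil$$
relays with the given value window. Give the output level $\theta^-Fd+W+\frac12$. In the first case of the definition, demand is at least $\theta^+Fd$, which is above the level. In the second, it is at most $\theta^-Fd+W$, which is below.

For a NOT gate, take $n'=\lceil(W+1)/\mu\rceil$ ladder buyers. They share $L$ private rungs and use the output as gold. Each rung has level $n'+\frac12$ and is driven by $n'+1$ relays from the input. The output has level $W+\frac12$.

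Input $0$ puts all rungs at their floors, and input $1$ puts them at their ceilings. Parts 1 and 2 of Lemma 3.4 give the required outputs. ∎

## 4 Selectors under PCP for PPAD

Fix a Pure-Circuit instance in which every node is an input of exactly one gate. All statements in this section concern signal values in an arbitrary state.

### 4.1 Evaluators

An *evaluator* has an input signal $z'_v$ and an output signal $z_v$ for each node $v$.

- For a NAND gate with inputs $u,v$ and output $w$, set $z_w=\mathrm{NOT}(\mathrm{AND}(z'_u,z'_v))$.
- For a PURIFY gate with input $u$ and outputs $v,w$, obtain $z_v$ and $z_w$ from $z'_u$ by comparators with windows $[0,\frac12]$ and $[\frac12,1]$.

A node is *faithful* if $z_v\in\{0,1\}$ implies $z'_v=z_v$. Our market will contain many evaluators. A state is *decodable* if one of them has at most $\delta n/2$ unfaithful nodes.

**Lemma 4.1.** *A decodable state yields, in polynomial time, an assignment satisfying all but a $\delta$ fraction of the gates.*

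*Proof.* Find such an evaluator. Give node $v$ the value $z_v$ if this is $0$ or $1$, and $\bot$ otherwise. One of the two comparators of a PURIFY gate always has a Boolean output. Hence every gate whose inputs are faithful is satisfied. Each unfaithful node affects one gate, and there are at least $n/2$ gates. ∎

### 4.2 One round

**Lemma 4.2.** *For every $\varepsilon>0$ there are constants $\gamma\in(0,1)$ and $0<\eta\le\varepsilon\gamma$, and a circuit with polynomially many inputs $X_1,\dots,X_T$ and outputs $Y_1,\dots,Y_T$, such that:*

1. *at least $\gamma T$ outputs equal $1$;*
2. *if the state is not decodable and $Y_i=0$ implies $X_i=0$ for every $i$, then at most $\eta T$ inputs are at least $\frac12$.*

*Proof.* Since $m\ge4/\delta$, the number $\omega=(1-\delta/2)(m+1)/(m-1)$ is less than one. Choose an integer $t\ge1$ with $2\omega^t\le\varepsilon$, and set
$$T=(2nm)^t,\qquad \gamma=\Bigl(\frac{m-1}{2m}\Bigr)^t,\qquad \eta=2\omega^t\gamma,\qquad \zeta=\frac{\omega^t\gamma}{t}.$$

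*The circuit.* Take an evaluator. For each node $v$ and each $1\le b\le m$, read $z_v$ by a comparator with window $[(b-1)/m,b/m]$. Call its output the *literal* $(v,b,1)$, and call the negation of that output the literal $(v,b,0)$.

Index the inputs and outputs by the $t$-tuples of literals. Let $Y_i$ be the AND of the literals in tuple $i$.

The signal $z'_v$ is a counting gate with value window $[0,\frac12]$ and count window $[0,\zeta]$. It reads $X_i$ once for each position of tuple $i$ that holds a literal of the form $(v,b,1)$. It therefore has $F=tT/(2n)$ inputs.

*Part 1.* For each $v$, at most one of the $m$ comparators has a non-Boolean output. So at least $m-1$ literals of $v$ equal $1$, and at most $m+1$ are nonzero. At least $(n(m-1))^t=\gamma T$ tuples consist entirely of literals equal to $1$.

*Part 2.* Suppose $z_v=0$. Then every literal $(v,b,1)$ is $0$, so every input of $z'_v$ is $0$, and $z'_v=0$. Hence an unfaithful node has $z_v=1$ and $z'_v\ne1$. For such a node, fewer than $\zeta F$ inputs of $z'_v$ are at least $\frac12$.

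Call tuple $i$ *heavy* if $X_i\ge\frac12$. A heavy tuple has $Y_i\ne0$, so all its literals are nonzero. If it mentions an unfaithful node $v$, it does so through a literal $(v,b,1)$. The number of heavy tuples that mention an unfaithful node is therefore at most
$$n\zeta F=\omega^t\gamma T/2 .$$
The state is not decodable, so fewer than $(1-\delta/2)n$ nodes are faithful. The number of remaining heavy tuples is at most
$$\bigl((1-\delta/2)\,n(m+1)\bigr)^t=\omega^t\gamma T .$$
The two bounds sum to less than $\eta T$. ∎

### 4.3 Nesting the rounds

In one round, the fraction of outputs that differ from $1$ may be close to one. Nesting makes this fraction small. Because $\eta$ is much smaller than $\gamma$, the conclusion about the inputs survives.

**Lemma 4.3.** *For every constant $f\in(0,1)$ there is a circuit with polynomially many inputs $X_1,\dots,X_S$ and outputs $Y_1,\dots,Y_S$, called an $f$-selector, such that:*

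1. *at most $fS$ outputs differ from $1$;*
2. *if the state is not decodable and $Y_i=0$ implies $X_i=0$ for every $i$, then at most $S/2$ inputs are at least $\frac12$;*
3. *for a constant $\Lambda_f$ and every $W$ above a polynomial in $n$, the circuit can be built to carry load $W$ on each output while adding load at most $\Lambda_fW$ to each input.*

*Proof.* Apply Lemma 4.2 with $\varepsilon=1/(4\ln(1/f)+4)$, and put $\Delta=\lceil\ln(1/f)/\gamma\rceil$. Then
$$(1-\gamma)^\Delta\le f,\qquad 2\eta\Delta\le\tfrac12 .$$

*The circuit.* Take a complete $T$-ary tree of depth $\Delta$. Its $S=T^\Delta$ leaves index the inputs and outputs. Each vertex $w$ has a signal $X(w)$.

- At leaf $i$, this signal is a comparator on $X_i$ with window $[0,\frac12]$.
- At an internal vertex, it is a counting gate on the signals of the children, with value window $[\frac12,1]$ and count window $[\eta,2\eta]$.

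Each internal vertex also has its own copy of the circuit of Lemma 4.2. This copy reads $X(w)$ and produces a signal $Y(w)$ for each child $w$. The output $Y_i$ is the OR of the $\Delta$ signals $Y(w)$ along the path from the root to leaf $i$.

*Part 1.* At every internal vertex, at least a $\gamma$ fraction of the children have $Y(w)=1$. At most $(1-\gamma)^\Delta S$ paths avoid all such children.

*Part 2.* Call a vertex *selected* if all signals $Y(\cdot)$ on its path from the root are $0$. The root is selected. We claim that $X(w)=0$ for every selected $w$.

A selected leaf $i$ has $Y_i=0$, so $X_i=0$, and the claim holds. At a selected internal vertex, every child with $Y=0$ is selected and has $X=0$ by induction. By Lemma 4.2, at most $\eta T$ children have $X\ge\frac12$, so the counting gate outputs $0$. This proves the claim. In particular, the root has $X=0$.

An internal vertex with $X<1$ has fewer than $2\eta T$ children with $X=1$. A uniformly random path from the root therefore meets a vertex with $X=1$ with probability at most $2\eta\Delta\le\frac12$. Every leaf with $X_i\ge\frac12$ is such a vertex.

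*Part 3.* Let $|w|$ be the number of leaves below $w$. Give weight $|w|$ to $X(w)$ and $Y(w)$, and weight $1$ to the selector's inputs and outputs. Give weight $|w|T/n$ to the literals and evaluator signals of a round whose children each have $|w|$ leaves.

Let each gate charge its output's weight, divided by its number of inputs, to each input occurrence. Every signal is then charged $O(1)$ times its own weight:

- $Y(w)$ is read by $|w|$ OR gates of weight $1$.
- $X(w)$ is charged $|w|$ by its parent's counting gate. It also occurs at most $t$ times in the gates $z'_v$, and is charged $2|w|/t$ each time.
- A literal occurs $tT/(2nm)$ times in AND gates, and is charged $|w|/t$ each time.
- Every other use is by one of a constant number of gates of the same weight.

The circuit is acyclic and has depth $\Delta+O(1)$, and all its windows are constant. Let $W$ be at least the largest number of inputs of any gate. Apply Lemma 3.5 backward from the outputs. Every signal receives load $O(W)$ times its weight. ∎

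## 5 Hardness below the threshold

### 5.1 Modules

A *module of index $k$* has an input signal, an output signal, one rung of index $k$, and $n_k$ ladder buyers called its *members*. All members share that rung. Their rungs of index less than $k$ belong to enclosing modules and are called the *outer rungs*. Ladder buyers inside NOT gates are not members.

A module of index $L$ has $n_L=M$ members, whose common gold is the output. Its rung has level $M+\frac12$ and is driven by one relay from the input. The output has level $3\mu M/4$ and may carry load $\mu M/2$.

A module of index $k<L$ consists of an $f_k$-selector and $S$ modules of index $k+1$, its *children*. Its members are the members of its children, so $n_k=Sn_{k+1}$. It is wired as follows.

- The selector's input $X_i$ is the output of child $i$.
- The input of child $i$ is the AND of the module's input and $\mathrm{NOT}(Y_i)$.
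- The module's rung has level $n_k+\frac12$. It is driven by $\lceil f_kn_k\rceil+1$ relays from the module's input.
- The module's output is a counting gate on the outputs of the children, with both windows equal to $[\frac12,1]$.

**Proposition 5.1.** *In a state that is not decodable, every module has the following properties.*

1. *If its input is $0$, its rung and the rungs of all its descendant modules are at their floors. If the outer rungs are also at their floors, its output is $1$.*
2. *If its input is $1$ and the outer rungs are at their ceilings, its output is $0$.*

*Proof.* We use downward induction on $k$.

(1) The relays demand nothing and the members demand at most $n_k$, so the module's rung is at its floor. Every child has input $0$, so the same holds for all descendants.

Suppose that the outer rungs are also at their floors. For $k=L$, Lemma 3.4(1) gives gold demand at least $\mu M$, so the output is $1$. For $k<L$, all children output $1$, and hence so does the module.

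(2) For $k=L$, every member fills rung $L$ by Lemma 3.4(3). Together with the relay, they push it to its ceiling. By Lemma 3.4(2), no member buys gold, so the output is $0$.

Let $k<L$. By Lemma 4.3(1), at least a $1-f_k$ fraction of the children have $Y_i=1$, and hence input $0$. By part 1, their members have all rungs after $k$ at their floors. These members fill rung $k$ by Lemma 3.4(3). The demand for the rung is therefore at least
$$(1-f_k)n_k+f_kn_k+1=n_k+1,$$
and it is at its ceiling.

Now every child with $Y_i=0$ has input $1$, and all its outer rungs are at their ceilings. By induction it has output $X_i=0$. By Lemma 4.3(2), at most half of the children have output at least $\frac12$. The module's output is therefore $0$. ∎

### 5.2 Choosing the multiplicities

The next lemma gives modules of arbitrarily large gain. It is essential that the constants $c_k$ do not depend on $\iota$.

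**Lemma 5.2.** *There are constants $c_1,\dots,c_L>0$ with the following property. For every $k$ and every constant $\iota\in(0,1]$, one can choose constants $f_k,\dots,f_{L-1}$ so that, for every $M$ above a polynomial in $n$, a module of index $k$ can carry load $c_kn_k$ on its output while adding load at most $\iota n_k$ to its input.*

*Proof.* Let $\Lambda\ge1$ bound the load added by one relay. Let it also bound the constants of Lemma 3.5 for NOT gates, two-input AND gates, and the output gate of a module. Set
$$c_L=\mu/2,\qquad c_k=c_{k+1}/(2\Lambda).$$
For $k=L$, the input load is at most $\Lambda$, which is at most $\iota M$ for large $M$.

For $k<L$, choose in order
$$f_k=\frac{\iota}{4\Lambda},\qquad \iota'=\min\left\{\frac{\iota}{2\Lambda},\ \frac{c_{k+1}}{2\Lambda^2\Lambda_{f_k}}\right\}.$$
Build the children by induction with parameter $\iota'$, and put $I=\iota'n_{k+1}$. For $M$ above a polynomial, all loads below are large enough for Lemmas 3.5 and 4.3(3).

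The AND gate that feeds a child carries load $I$. Through the NOT gate, it adds load at most $\Lambda^2I$ to $Y_i$. The selector then adds at most
$$\Lambda_{f_k}\Lambda^2I\le c_{k+1}n_{k+1}/2$$
to each child's output. The module's output gate adds at most $\Lambda c_kn_k/S=c_{k+1}n_{k+1}/2$. Each child can carry the sum.

The module's input is read by the $S$ AND gates and by the relays of its rung. Its load is at most
$$S\Lambda I+\Lambda(f_kn_k+2)\le\tfrac34\iota n_k+2\Lambda\le\iota n_k .\qquad∎$$

### 5.3 Completing the reduction

*Proof of Theorem 1.1.* Take one more evaluator. For each node $v$, attach a module of index $1$ with input $z_v$, and let $z'_v$ be the negation of its output.

Each $z_v$ carries load at most $\iota n_1$. The evaluator and the NOT gates then add load at most $\Lambda'\iota n_1$ to each module output, for a constant $\Lambda'$ independent of $\iota$. Choose $\iota=\min\{1,c_1/\Lambda'\}$ and apply Lemma 5.2. All load requirements are now met.

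Suppose that some state is not decodable. Modules of index $1$ have no outer rungs, so Proposition 5.1 shows that every node of the new evaluator is faithful. The state is then decodable, a contradiction. Hence every state is decodable.

The nesting depth $L$ is constant, and $M$ and all selector sizes are polynomial. So the banded market has polynomial size. Give all signals and rungs one common stock, polynomial and large enough to make them ample. Lemma 3.2 produces an HZ market, and Lemma 4.1 converts each of its efficient $(B_0,C)$-equilibria into a solution of the source instance.

A lift has three positive slopes. Because of the common stock, every other buyer has at most two. No buyer values more than $\max\{4,L+1\}$ goods. ∎

### 5.4 Fisher markets

*Proof of the hardness statements in Theorem 1.4.*

(1) Replace each utility in the market above by
$$\widehat U_i(x)=\max\{U_i(y): y\le x,\ y\text{ useful}\}.$$
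This function is piecewise-linear concave. It depends on a constant number of goods, so it can be written explicitly in polynomial time.

In an efficient equilibrium of the resulting Fisher market, replace each $x_i$ by a maximizer $y_i$. By (E3), this removes only goods of price zero. We obtain the conclusion of Lemma 2.2, which is all that the proof of Lemma 3.2 uses.

(2) Take $C=1$ and remove all quantity limits. Only lifts used a binding limit, so it suffices to reprove Lemma 3.3 without them. For $C=1$, the number $\mu$ in (1) is positive for every $r$. Take $r=5B$.

Fix $R>\max\{5B,h_v/\ell_v\}$. Let $e$ have band $[\frac12,2B]$, and let $e'$ have band $[1,R]$. Consider a buyer with utility $3B\min\{y_e,1\}+y_{e'}$.

- If $p_e=\frac12$, her benchmark is at least $3B+1/(2R)$. She holds at least $1/(2R)$ units of $e'$.
- If $p_e=2B$, she holds none of $e'$. Otherwise $\alpha\ge1$, and she would fill $e$ at cost $2B$.

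Suppose that the buyers reading $e'$ have total reach $W$. Take $n'=\lceil2R(W+1)\rceil$ buyers of the kind just described. Give $e'$ level $W+\frac12$ and $e$ level $n'+\frac12$. The band of $e$ has ratio $4B<r$, so switches can drive it with demand $n'+1$.

Then $e'$ is at its floor in the on case and at its ceiling in the off case. Apply this stage twice in series, and drive $v$ by switches from the second copy of $e'$. This gives the relay.

Finally, every buyer in the resulting market has an uncapped good. Her optimal utility is thus strictly increasing in her budget, and every optimal bundle satisfies (E3). An exact equilibrium for budgets in $[1,B_0]$ is therefore an efficient $(B_0,1)$-equilibrium. ∎

## 6 The algorithm above the threshold

We follow the Nash welfare argument of [TV25, GTV25]. Replacing the logarithm by a piecewise-linear function gives exact rational prices.

*Proof of Theorem 1.2.* Choose a rational $\varepsilon>0$ with $1+(1+\varepsilon)/B\le C$. Let $\bar u_i$ be the largest utility of a unit bundle for buyer $i$. If $\bar u_i=0$, set $\varphi_i(u)=u$.

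Otherwise, let $t_k=\bar u_i(1+\varepsilon)^{-k}$, and let $K$ be the first index with $t_K<\bar u_i/(N+1)$. Define a concave function $\varphi_i$ with the following slopes:

- $B/t_K$ below $t_K$;
- $B/t_k$ on $[t_{k+1},t_k]$, for $0\le k<K$;
- $B/t_0$ above $t_0$.

Every supergradient $\alpha$ at a point $u\in[0,\bar u_i]$ satisfies
$$\alpha u\le B,\qquad\text{and}\qquad \alpha<B/t_K\ \Rightarrow\ \alpha u\ge\frac B{1+\varepsilon}. \tag{3}$$

Maximize $\sum_i\varphi_i(U_i(x_i))$ over doubly stochastic matrices. This is a linear program of polynomial size, and its optimum is Pareto efficient. Its dual gives prices $p$ and supergradients $\alpha_i>0$ of $\varphi_i$ at $U_i(x_i)$ such that
$$x_i\ \text{maximizes}\ \alpha_iU_i(y)-p\cdot y\ \text{over unit bundles}. \tag{4}$$
Subtracting a constant from all prices preserves (4), so we may assume that $\min_jp_j=0$.

Condition (E3) follows from (4). Comparing $x_i$ with a zero-price good gives $p\cdot x_i\le\alpha_iU_i(x_i)\le B$, which is (E1). In particular, $\sum_jp_j\le NB$.

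Condition (E2) is trivial if $\bar u_i=0$. Otherwise, compare $x_i$ with the buyer's best unit bundle. This gives $\alpha_i\bar u_i-NB\le B$, so $\alpha_i<B/t_K$. By (4) and (3), every unit bundle $y$ of cost at most one satisfies
$$U_i(y)\le U_i(x_i)+\frac1{\alpha_i}\le\Bigl(1+\frac{1+\varepsilon}B\Bigr)U_i(x_i)\le C\,U_i(x_i).\qquad∎$$

For a Fisher market with $N$ buyers, let $\bar u_i$ be the utility of the whole supply, and use the empty bundle in place of the zero-price good. The same proof gives the algorithm in Theorem 1.4(1).

Corollary 1.3 follows by substituting $B=1$, $C=1$, and $(B,C)=(1+\varepsilon,1/(1-\varepsilon))$ into Theorems 1.1 and 1.2.

## 7 Discussion

With two marginal slopes, exact equilibria are easy to compute [PSTV26]. With four, and under PCP for PPAD, no efficient approximation beats the convex program that works for all concave utilities. We have not classified the curve $B(C-1)=1$ itself. Two larger questions remain.

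**Linear utilities.** Theorem 1.2 covers linear HZ markets, but our reduction does not. A ladder buyer holds several capped goods at once, which lets many populations share one rung while their later rungs have different prices. We do not know how to arrange this with linear buyers. Is $B(C-1)=1$ also the threshold for them?

**Dropping minimum expenditure.** Without (E3), a buyer may give up the current rung before the earlier ones, and relays lose their sharp thresholds. The optimal error for that weaker notion remains open. Selectors may still help there, since Section 4 uses only gates and loads and does not otherwise depend on the market.

## Appendix A Rational witnesses

**Lemma A.1.** *If $(B,C)\ne(1,1)$, the hard instances of Theorems 1.1 and 1.4(1) have efficient $(B,C)$-equilibria of polynomial encoding length.*

*Proof.* Garg, Tao, and Végh [GTV22] prove that an exact Fisher equilibrium with cheapest optimal bundles exists whenever utilities are Lipschitz, concave, and zero at the origin. Apply this to the utilities $\widehat U_i$, with common budget $b=(B+1/C)/2\in(1/C,B)$, and pass to useful bundles $y_i$.

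Each buyer either spends $b$ or attains her largest possible utility. Her bundle is efficient in both cost and utility, so the multipliers in Lemma 2.3 can be chosen with $\alpha_i>0$.

Record which bounds, quantity limits, and supply constraints are tight, and which buyers have their largest possible utility. The feasible allocations that preserve these equalities form a rational polytope. The triples $(p,\alpha,q)$ that satisfy complementary slackness with the record form a rational polyhedron. Both have descriptions of polynomial size.

Intersect each set with a small rational box around $y$ or $p$. This gives nearby points of polynomial encoding length. Mixing in a small multiple of a short rational point of the polyhedron with $\alpha>0$ keeps all $\alpha_i$ positive. We can thus change every buyer's spending by less than $(B-1/C)/2$.

Each new bundle maximizes $\alpha_iU_i(y)-p\cdot y$. It therefore satisfies (E3) and is optimal for its own cost. A buyer who spent $b$ now spends some $b'\in[1/C,B]$ and obtains at least $\min\{1,b'\}V_i(p)$. The other buyers keep their largest possible utility and spend at most $B$.

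This proves the Fisher case. For HZ, complete the bundles with the unsold goods. These have price zero and include the worthless goods, so the prices are normalized. Completion changes neither cost nor utility. ∎

The instances of Theorem 1.4(2) have exact rational equilibria of polynomial length by [VY11].
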